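\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf On the non-existence of symmetrization in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize The lack of a symmetrization that satisfies the P\'olya-Szeg\H{o} inequality is a well known obstacle in analysis on the Heisenberg group. We prove that no such operation exists. If a monotonic, equimeasurable operator on a group of Heisenberg type does not increase the $L^p$ norm of the horizontal gradient, for a single $p\in(1,\infty]$, then it is the composition with an isometry. We also prove that in every non-abelian Carnot group, the P\'olya-Szeg\H{o} constants of all rearrangements of Schwarz type are bounded below by a number greater than $1$.
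\end{abstract}

\section{Introduction}\label{s-intro}

\hspace*{1.5em}Many sharp inequalities in $\mathbb{R}^n$ are proved by rearranging a function in a way that keeps its distribution and does not increase its Dirichlet integral (see e.g. \cite{Ba}, \cite{B-S}). No tool of this kind has been found for general functions on the Heisenberg group. The sharp inequalities of Jerison and Lee \cite{J-L} and of Frank and Lieb \cite{F-L} required other methods, and the absence of rearrangement inequalities is still named as the main difficulty in recent work such as \cite{CLTW}. The available substitutes either lose a constant (Manfredi and Vera de Serio \cite{M-V}) or apply to functions that already have some symmetry (Monti \cite{Mo2}). We will show that a full analogue of the Euclidean tool cannot exist. We begin with the notation needed to make this precise.

A \textit{Carnot group} $\G$ is a simply connected nilpotent Lie group whose Lie algebra splits as $V_1\oplus\dots\oplus V_\ell$, with $[V_1,V_i]=V_{i+1}$ and $V_{\ell+1}=\{0\}$, together with a scalar product on $V_1$. We identify $\G$ with its Lie algebra and write $o$ for the identity and $|A|$ for the Lebesgue (Haar) measure of $A$. For $\lambda\neq0$, the automorphism $\delta_\lambda$ multiplies $V_i$ by $\lambda^i$. The horizontal gradient is $\nabla f=(X_1f,\dots,X_mf)$, where $X_1,\dots,X_m$ are the left invariant fields given by an orthonormal basis of $V_1$. The space $W^{1,p}$ consists of all $f\in L^p(\G)$ with $\nabla f\in L^p(\G)$. We denote by $d(x,y)$ the Carnot-Carath\'eodory distance and by $B(x,r)$ its open balls, and we set $d(x):=d(o,x)$ and $B_r:=B(o,r)$. Then $|B(x,r)|=r^Q|B_1|$, where $Q=\sum_i i\dim V_i$.

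We will use the following standard facts (see \cite{G-N}, \cite{H-K}, \cite{Je}, \cite{M-SC}, \cite{Pa}), in which $1<p<\infty$.
\begin{enumerate}[(F1)]
\item Cutting off, mollification and the chain rule work as in $\mathbb{R}^n$; in particular, $C_c^\infty(\G)$ is dense in $W^{1,p}$. One has $\|\nabla f\|_\infty\leq c$ if and only if $f$ has a $c$-Lipschitz representative. Also, $|\nabla d|=1$ almost everywhere.
\item If $B$ is a ball of radius $r$ and $f_B$ is the mean of $f$ over $B$, then $\int_B|f-f_B|^p\leq Cr^p\int_B|\nabla f|^p$. There is $q>p$ such that $W^{1,p}(B)$ embeds compactly in $L^q(B)$, for every ball $B$.
\item If $f$ is Lipschitz, then $\varepsilon^{-1}\big(\sup_{B(x,\varepsilon)}f-f(x)\big)\to|\nabla f(x)|$ as $\varepsilon\to0$, for almost every $x$. This follows from Pansu's differentiability theorem.
\end{enumerate}

The group $\G$ is \textit{of Heisenberg type} \cite{Ka} if $\ell=2$, $V_2\neq\{0\}$, and $V_2$ has a scalar product for which the maps $J_t$, defined on $V_1$ by $\langle J_tz,z'\rangle=\langle t,[z,z']\rangle$, satisfy $J_t^2=-|t|^2\,\textnormal{Id}$. In this case
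$$(z,t)(z',t')=\Big(z+z',\,t+t'+\frac12[z,z']\Big),\qquad |[z,z']|\leq|z||z'|.$$
The Heisenberg groups $\mathbb{H}^n$ are the examples with $\dim V_2=1$.

Following Bianchi, Gardner, Gronchi and Kiderlen \cite{BGGK1}, \cite{BGGK2}, we define rearrangements by their properties. Let ${\cal V}$ be the class of measurable $f:\G\to[0,\infty)$ with $|\{f>s\}|<\infty$ for all $s>0$. Functions or sets that agree almost everywhere are identified. A \textit{rearrangement} is a map $T:{\cal V}\to{\cal V}$ which is \textit{monotonic} ($f\leq g$ implies $Tf\leq Tg$) and \textit{equimeasurable} ($|\{Tf>s\}|=|\{f>s\}|$ for all $s>0$). No continuity or invariance is required. We call $T$ \textit{trivial} if $Tf=f\circ\psi^{-1}$ for an isometry $\psi$ of $\G$. We say that $T$ is \textit{of Schwarz type} if there are nested sets $E(a)$, $a\geq0$, with $|E(a)|=a$, such that $\{Tf>s\}=E(|\{f>s\}|)$ for all $f$ and $s$. Finally, $c_p(T)\in(0,\infty]$ denotes the best constant in
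\begin{equation}\label{eq-PS}
\|\nabla Tf\|_p\leq c_p(T)\|\nabla f\|_p,\qquad 0\leq f\in C_c^\infty(\G).
\end{equation}
Here the left side is infinite if the distribution $\nabla Tf$ is not in $L^p$. The \textit{P\'olya-Szeg\H{o} inequality} is the statement that $c_p(T)\leq1$.

In $\mathbb{R}^n$, Schwarz symmetrization, Steiner symmetrization and polarization are non-trivial rearrangements with $c_p(T)\leq1$ for all $p$. In a Carnot group, Manfredi and Vera de Serio \cite{M-V} studied the rearrangement of Schwarz type associated with an arbitrary gauge. They proved (\ref{eq-PS}) with a finite constant, for $p<\infty$, when the sets $E(a)$ are metric balls, and a weighted version for other gauges. They record as open whether the perimeter constant in their estimates can be taken equal to $1$. Allowing an arbitrary nested family, one arrives at the following question.
\begin{problem}\label{problem-1}
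Let $\G$ be a non-abelian Carnot group and $1<p\leq\infty$. Does some rearrangement of Schwarz type satisfy $c_p(T)\leq1$?
\end{problem}
Two negative results are known in Heisenberg groups. Metric balls of $\mathbb{H}^1$ are not isoperimetric \cite{Mo1}, which rules out that particular family. For $\G=\mathbb{H}^n$ and $p=2$, all families are ruled out by \cite{J-L}, since the level sets of the extremals of the Sobolev inequality are not dilates of a single set. In Section \ref{s-schwarz}, we give a negative answer for all $\G$ and all $p$. In fact, $c_p(T)\geq c>1$, where $c$ depends only on $\G$ and $p$.

Results of this kind say nothing about analogues of Steiner symmetrization or polarization, or about an operation that would make functions cylindrically symmetric. We formulate the wider question as follows.
\begin{problem}\label{problem-2}
Let $\G$ be a Heisenberg group, or any group of Heisenberg type, and $1<p\leq\infty$. Does some non-trivial rearrangement satisfy $c_p(T)\leq1$?
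\end{problem}
Our main result, Theorem \ref{thm-main}, is that none does. The exponent $p=1$ is excluded for a reason. In two recent preprints, Chen, Kao and Lien \cite{CKL1}, \cite{CKL2} prove Pansu's conjecture on the isoperimetric sets of $\mathbb{H}^n$. Combined with \cite[Section 4]{M-V}, this gives $c_1(T)\leq 1$ for the rearrangement onto the dilates of Pansu's ball. Granting their theorem, which we do not use, our range of exponents is optimal.

The proof determines $T$ on two families of sets. In Section \ref{s-balls}, we show that metric balls are mapped to metric balls, because they are the asymptotic level sets of the extremals of a Gagliardo-Nirenberg inequality. In Section \ref{s-main}, we deduce that Kor\'anyi balls are mapped to Kor\'anyi balls. A metric ball is dented at its poles, so it covers a Kor\'anyi ball more efficiently when the two centers are different. By monotonicity, $T$ cannot bring these centers any closer. The device of playing two families of test sets against each other through an inclusion is used, for operators on convex sets, in \cite[Section 5]{Sa}.

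\section{The induced set map}\label{s-set}

\hspace*{1.5em}In this section, $T$ is a rearrangement on a Carnot group. The two lemmas below adapt results proved for $\mathbb{R}^n$ in \cite{BGGK1} and \cite{BGGK2}. We include the short proofs.
\begin{lemma}\label{lemma-set}
There is a monotonic, measure preserving map $\diamondsuit$ on the sets of finite measure for which the following hold.
\begin{enumerate}[i)]
\item $\{Tf>s\}=\diamondsuit\{f>s\}$, for all $f\in{\cal V}$ and $s>0$.
\item $|\diamondsuit A\setminus\diamondsuit A'|\leq|A\setminus A'|$, and hence $|\diamondsuit A\triangle\diamondsuit A'|\leq|A\triangle A'|$.
\item $\|Tf-Tg\|_p\leq\|f-g\|_p$, for $1<p<\infty$.
\item If $c_p(T)<\infty$, then (\ref{eq-PS}) holds for all non-negative $f\in W^{1,p}$ when $1<p<\infty$, and for all non-negative Lipschitz $f$ with compact support when $p=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
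(i) By equimeasurability, $T(s\one_A)=s\one_{A_s}$ with $|A_s|=|A|$. By monotonicity, the sets $A_s$ increase with $s$, so they all coincide. Call this set $\diamondsuit A$. From $f\geq s\one_{\{f\geq s\}}$ we get $\{Tf\geq s\}\supseteq\diamondsuit\{f\geq s\}$, and equality holds because the measures agree. Therefore $\{Tf>s\}=\bigcup_j\diamondsuit\{f\geq s+1/j\}\subseteq\diamondsuit\{f>s\}$, and again the measures agree.\\
(ii) This follows from $\diamondsuit(A\cap A')\subseteq\diamondsuit A\cap\diamondsuit A'$.\\
(iii) Apply (i) and (ii) in the identity
$$\int(f-g)_+^p=p(p-1)\iint_{0<s<t}(t-s)^{p-2}\,|\{f>t\}\setminus\{g>s\}|\,ds\,dt,$$
and then exchange $f$ and $g$.\\
(iv) By (F1), there are non-negative $f_j\in C_c^\infty(\G)$ with $\limsup\|\nabla f_j\|_p\leq\|\nabla f\|_p$ that tend to $f$ in $L^p$ (in $L^2$, if $p=\infty$). By (iii), $Tf_j\to Tf$ in the same space, and the claim follows by weak lower semicontinuity.
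\end{proof}
The next lemma will allow us to assume that $p$ is finite.
\begin{lemma}\label{lemma-infty}
$c_2(T)\leq c_\infty(T)$.
\end{lemma}
\begin{proof}
Suppose that $c:=c_\infty(T)<\infty$ and let $0\leq f\in C_c^\infty(\G)$. We work with continuous representatives and write $M_\varepsilon f(x):=\sup_{B(x,\varepsilon)}f$. For $0<s<\max f$, set $E:=\{f>s\}$ and $g:=(\varepsilon-\textnormal{dist}(\cdot,E))_+$. The function $Tg$ is $c$-Lipschitz and is at least $\varepsilon$ on the open set $\{Tf>s\}=\diamondsuit E$. Thus
$$\{M_{\varepsilon/c}Tf>s\}\subseteq\{Tg>0\}\subseteq\diamondsuit\{g>0\}=\diamondsuit\{M_\varepsilon f>s\}=\{TM_\varepsilon f>s\}.$$
It follows that $Tf\leq M_{\varepsilon/c}Tf\leq TM_\varepsilon f$. By Lemma \ref{lemma-set} (iii),
$$\|M_{\varepsilon/c}Tf-Tf\|_2\leq\|M_\varepsilon f-f\|_2.$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. Using (F3), with Fatou's lemma on the left and dominated convergence on the right, we get $\|\nabla Tf\|_2\leq c\|\nabla f\|_2$.
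\end{proof}

\section{Rearrangements and metric balls}\label{s-balls}

\hspace*{1.5em}Here we prove a statement that holds in every Carnot group and on which the solutions of both problems rest.
\begin{theorem}\label{thm-balls}
Let $\G$ be a Carnot group, $1<p<\infty$ and $T$ a rearrangement with $c_p(T)\leq1$. Then there is a $1$-Lipschitz map $\psi:\G\to\G$ such that
$$\diamondsuit B(x,r)=B(\psi(x),r),\qquad x\in\G,\ r>0.$$
\end{theorem}
Fix $q>p$ as in (F2) and set
$$J(u):=\int\big(|\nabla u|^p+(p-1)|u|^p\big),\qquad\Lambda:=\inf\{J(u):u\in W^{1,p},\ \|u\|_q=1\}.$$
Covering $\G$ by unit balls with bounded overlap and applying (F2) to each, we get
\begin{equation}\label{eq-cover}
\|u\|_q^q\leq CJ(u)\sup_x\|u\|_{L^q(B(x,1))}^{q-p}\leq C'J(u)^{q/p}.
\end{equation}
In particular, $\Lambda>0$.
\begin{definition}
A \textit{ground state} is a function $0\leq v\in W^{1,p}$ with $\|v\|_q=1$ and $J(v)=\Lambda$.
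\end{definition}
Set $S(\xi):=|\xi|^{p-2}\xi$. Every ground state satisfies
\begin{equation}\label{eq-EL}
\int\big(\langle S(\nabla v),\nabla\varphi\rangle+(p-1)v^{p-1}\varphi\big)=\Lambda\int v^{q-1}\varphi,\qquad\varphi\in W^{1,p}.
\end{equation}
We will not need uniqueness or symmetry of ground states, only their existence and their rate of decay. The first lemma is the concentration-compactness argument of Lions \cite{Li}.
\begin{lemma}\label{lemma-tight}
For every $\eta>0$ there are $\varepsilon,L>0$ with the following property. If $\|u\|_q=1$ and $J(u)\leq\Lambda+\varepsilon$, then $\int_{\G\setminus B(x,L)}|u|^q\leq\eta$ for some $x\in\G$.
\end{lemma}
\begin{proof}
Let $k\in\mathbb{N}$ and $\varepsilon=1/k$. By (\ref{eq-cover}), after a left translation we have $\int_{B_1}|u|^q\geq a_0$, where $a_0>0$ does not depend on $u$ or $k$. For some $j\in\{1,\dots,k\}$, the integral of $|\nabla u|^p+|u|^p+|u|^q$ over $B_{2j+1}\setminus B_{2j-1}$ is at most $C/k$. Set
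$$u_1:=\min\{1,(2j-d)_+\}\,u,\qquad u_2:=\min\{1,(d-2j)_+\}\,u,\qquad a:=\int_{B_{2j-1}}|u|^q.$$
Then $a\geq a_0$ and
$$\Lambda\Big(a^{p/q}+(1-a-C/k)_+^{p/q}\Big)\leq J(u_1)+J(u_2)\leq\Lambda+C'/k.$$
We may assume that $\eta<1-a_0$. The minimum of $a^{p/q}+(1-a)^{p/q}$ over $[a_0,1-\eta]$ is greater than $1$. Hence $a>1-\eta$ once $k$ is large in terms of $\eta$, and we can take $L=2k$.
\end{proof}
Two balls that each carry $3/4$ of the integral of $|u|^q$ must meet. So the center $x_u$ obtained for $\eta=1/4$ can be used for all smaller $\eta$, if $L$ is enlarged accordingly. This has two consequences. First, after left translations, every minimizing sequence $u_j$ satisfies
\begin{equation}\label{eq-tight}
\lim_{L\to\infty}\limsup_{j\to\infty}\int_{\G\setminus B_L}|u_j|^q=0.
\end{equation}
By (F2) and weak lower semicontinuity, ground states therefore exist. Second, $\int_{\G\setminus B(x_v,L)}v^q\to0$ as $L\to\infty$, uniformly over all ground states $v$.

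The upper bound for the decay is obtained by Agmon's method of exponential weights \cite{Ag}.
\begin{lemma}\label{lemma-upper}
As $s\to\infty$, we have $|\{v>e^{-s}\}\setminus B(x_v,s)|=o(s^Q)$, uniformly over all ground states $v$.
\end{lemma}
\begin{proof}
We may assume that $x_v=o$. Fix $0<\theta<1$ and set $\kappa:=\theta(p-1)$ and $\gamma:=(p-1)^2$. For $M>L>0$, define
$$\omega:=\exp\big(\kappa\min\{(d-L)_+,\,M-d\}\big).$$
This weight equals $1$ on $B_L$, decays exponentially at infinity and satisfies $|\nabla\omega|\leq\kappa\omega$. Let $g(s)=s^\gamma$ for $s\leq1$ and $g(s)=s$ for $s\geq1$. For $0<a<1$, set
$$v_a:=\max\{v,a\},\qquad Z:=\big(v_a^{p-1}g(v_a)\big)^{1/p},\qquad Y:=|\nabla v_a|/v_a.$$
Thus $Z=v_a^{p-1}$ where $v\leq1$ and $Z=v$ where $v\geq1$. In particular, $|\nabla Z|\leq pZY$, and both $\omega Z$ and $\omega^pg(v_a)$ belong to $W^{1,p}$. Taking $\varphi=\omega^pg(v_a)$ in (\ref{eq-EL}), we obtain
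\begin{equation}\label{eq-agmon}
\int_{\{v>a\}}\omega^pI\leq\Lambda\int v^{q-p}(\omega Z)^p+p\kappa a^\gamma\int\omega^p|\nabla v|^{p-1},
\end{equation}
where
$$I:=g'(v)|\nabla v|^p+(p-1)v^{p-1}g(v)-p\kappa g(v)|\nabla v|^{p-1}.$$
On $\{a<v\leq1\}$, Young's inequality $pY^{p-1}\leq(p-1)Y^p+1$ and the choice of $\gamma$ give
$$I=Z^p\big(\gamma Y^p+p-1-p\kappa Y^{p-1}\big)\geq(p-1-\kappa)Z^p\big((p-1)Y^p+1\big).$$
On $\{v>1\}$, we have
$$I=Z^p\big(Y^p+p-1-p\kappa Y^{p-1}\big)\geq Z^p\Big(\frac12(Y^p+1)-Cv^{q-p}\Big).$$
On $\{v\leq a\}$, we have $Z^p(Y^p+1)=a^{p(p-1)}$. Therefore (\ref{eq-agmon}) yields
$$\Lambda\|\omega Z\|_q^p\leq J(\omega Z)\leq C\int(\omega Z)^p(Y^p+1)\leq C_1\int v^{q-p}(\omega Z)^p+o(1).$$
Here $C_1$ does not depend on $v,a,L,M$, and the last term tends to zero as $a\to0$ with $v,L,M$ fixed. Since $Z\leq\max\{1,v\}$, H\"older's inequality gives
$$\int v^{q-p}(\omega Z)^p\leq|B_L|+1+\|v\|_{L^q(\G\setminus B_L)}^{q-p}\|\omega Z\|_q^p.$$
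Choose $L$, independently of $v$, so that $C_1\|v\|_{L^q(\G\setminus B_L)}^{q-p}\leq\Lambda/2$, and absorb the last term. Letting first $a\to0$ and then $M\to\infty$, we find
$$\int\big(e^{\theta d}\min\{v,1\}\big)^{(p-1)q}\leq C_\theta,$$
with $C_\theta$ independent of $v$. The integrand is at least $1$ on $\{v>e^{-s}\}\setminus B_{s/\theta}$. Hence
$$|\{v>e^{-s}\}\setminus B_s|\leq(\theta^{-Q}-1)|B_s|+C_\theta.$$
Since $\theta$ can be arbitrarily close to $1$, the lemma follows.
\end{proof}
\begin{lemma}\label{lemma-lower}
Let $u$ be a fixed ground state. Then $|B_s\setminus\{u>e^{-s}\}|=o(s^Q)$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Let $\chi\geq0$ be Lipschitz with compact support, $0<a<1$ and $w^a:=-\log(u+a)$. Take $\varphi=\chi^p(u+a)^{1-p}$ in (\ref{eq-EL}). Since the right side is non-negative,
$$\int\chi^p|\nabla w^a|^p\leq\int\chi^p+\frac{p}{p-1}\int\chi^{p-1}|\nabla w^a|^{p-1}|\nabla\chi|.$$
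We claim that
\begin{equation}\label{eq-log}
\|\chi\nabla w^a\|_p\leq\|\chi\|_p+\frac{p}{p-1}\|\nabla\chi\|_p.
\end{equation}
This is clear if $\|\chi\nabla w^a\|_p\leq\|\chi\|_p$. Otherwise, apply H\"older's inequality and divide by $\|\chi\nabla w^a\|_p^{p-1}$.

The functions $w^a$ are uniformly bounded on some set of positive measure. By (\ref{eq-log}) and (F2), they are bounded in $W^{1,p}(B)$ for every ball $B$. So $w:=-\log u$ belongs to $W^{1,p}_{loc}$ and also satisfies (\ref{eq-log}). In particular, $\int_{B_r}|\nabla w|^p\leq C|B_r|$ for $r\geq1$. Then (F2) gives $|w_{B_{2r}}-w_{B_r}|\leq Cr$. Summing over dyadic radii and using (F2) once more, we get
\begin{equation}\label{eq-growth}
\int_{B_r}|w|^p\leq Cr^p|B_r|,\qquad r\geq1.
\end{equation}
Set $w_s:=s^{-1}w\circ\delta_s$. These functions satisfy (\ref{eq-growth}) for $r\geq1/s$, and (\ref{eq-log}) with the last term divided by $s$. Every sequence $s\to\infty$ therefore has a subsequence along which $w_s$ converges to a function $W$, strongly in $L^p_{loc}$ and weakly in $W^{1,p}_{loc}$. We have $\|\chi\nabla W\|_p\leq\|\chi\|_p$ for all $\chi$, so $W$ is $1$-Lipschitz. Also, $W$ satisfies (\ref{eq-growth}) for all $r>0$, so $W(o)=0$. Thus $W<1$ on $B_1$. We conclude that $|B_1\cap\{w_s\geq1\}|\to0$, which is the assertion.
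\end{proof}
\begin{proof}[Proof of Theorem \ref{thm-balls}]
Fix a ground state $u$ with $x_u=o$. Lemmas \ref{lemma-upper} and \ref{lemma-lower} show that $|\{u>e^{-s}\}|=|B_s|+o(s^Q)$. Applying Lemma \ref{lemma-upper} again, we get
\begin{equation}\label{eq-shape}
|\{v>e^{-s}\}\triangle B(x_v,s)|=o(s^Q),
\end{equation}
uniformly over all ground states $v$ that have the same distribution as $u$.

Fix $x\in\G$ and set $f_s(y):=u(\delta_s(x^{-1}y))$ and $v_s:=(Tf_s)\circ\delta_{1/s}$. Then $v_s$ has the same distribution as $u$, and $\|\nabla v_s\|_p\leq\|\nabla u\|_p$ by Lemma \ref{lemma-set} (iv). So $v_s$ is a ground state. Put $y_s:=\delta_{1/s}x_{v_s}$. For every $r>0$, (\ref{eq-shape}) gives
$$|\{f_s>e^{-sr}\}\triangle B(x,r)|\to0,\qquad|\{Tf_s>e^{-sr}\}\triangle B(y_s,r)|\to0,$$
as $s\to\infty$. By Lemma \ref{lemma-set} (i) and (ii), $|\diamondsuit B(x,r)\triangle B(y_s,r)|\to0$. Since $\diamondsuit B(x,1)$ has finite measure, the points $y_s$ stay bounded. If $\psi(x)$ is one of their limit points, then $\diamondsuit B(x,r)=B(\psi(x),r)$ for all $r$.

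Finally, $B(y,\varepsilon)\subseteq B(x,d(x,y)+\varepsilon)$. An open set that is contained in a closed set up to a null set is actually contained in it. So monotonicity gives $d(\psi(x),\psi(y))\leq d(x,y)+\varepsilon$, for every $\varepsilon>0$.
\end{proof}

\section{Rearrangements of Schwarz type}\label{s-schwarz}

\hspace*{1.5em}We now answer Problem \ref{problem-1}.
\begin{theorem}\label{thm-schwarz}
Let $\G$ be a non-abelian Carnot group and $1<p\leq\infty$. There is a constant $c=c(\G,p)>1$ such that $c_p(T)\geq c$ for every rearrangement $T$ of Schwarz type.
\end{theorem}
The proof uses the potentials of metric annuli, which will also be needed in Section \ref{s-main}. Let $1<p<\infty$ and define the decreasing function
$$\Gamma(r):=\int_r^1t^{(1-Q)/(p-1)}\,dt,\qquad r>0.$$
For $0<a<b$, consider the functions in $W^{1,p}$ that equal $\Gamma(a)-\Gamma(b)$ on $B_a$ and vanish off $B_b$. By (F2) and strict convexity, exactly one of them, say $h=h_{a,b}$, minimizes $\|\nabla h\|_p$. Truncation shows that $0\leq h\leq\Gamma(a)-\Gamma(b)$. We can therefore define $\rho=\rho_{a,b}:\G\to[a,b]$ by
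$$\Gamma(\rho)=h+\Gamma(b).$$
Since $S(\nabla h)=-\rho^{1-Q}S(\nabla\rho)$, the Euler-Lagrange equation reads
\begin{equation}\label{eq-rho}
\int\rho^{1-Q}\langle S(\nabla\rho),\nabla\varphi\rangle=0,
\end{equation}
for all $\varphi\in W^{1,p}$ that vanish off $\Omega:=\{a<d<b\}$. For $\lambda>0$, $\Gamma(\lambda r)$ is an affine function of $\Gamma(r)$, so
\begin{equation}\label{eq-scale}
\lambda^{-1}\rho_{a,b}\circ\delta_\lambda=\rho_{a/\lambda,b/\lambda}.
\end{equation}
\begin{lemma}\label{lemma-potential}
Suppose that $c_p(T)\leq1$ and $\diamondsuit B_r=B_r$ for all $r>0$. Then $Th_{a,b}=h_{a,b}$. Consequently, $\diamondsuit$ fixes the set $\{\rho_{a,b}<r\}$ whenever $a<r<b$.
\end{lemma}
\begin{proof}
The function $h$ lies between $(\Gamma(a)-\Gamma(b))\one_{B_a}$ and $(\Gamma(a)-\Gamma(b))\one_{B_b}$, and $T$ fixes both. So $Th$ is a competitor in the problem that defines $h$. Since $\|\nabla Th\|_p\leq\|\nabla h\|_p$, uniqueness gives $Th=h$.
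\end{proof}
\begin{proof}[Proof of Theorem \ref{thm-schwarz}]
By Lemma \ref{lemma-infty}, we may assume that $p<\infty$. Suppose first that some $T$ of Schwarz type has $c_p(T)\leq1$. By Theorem \ref{thm-balls}, its defining sets are concentric balls. After composing $T$ with a left translation, they are centered at $o$. By Lemma \ref{lemma-potential}, $h=h_{a,b}$ is then a function of $d$.

We claim that $h$ equals $h^*:=(\Gamma(\max\{d,a\})-\Gamma(b))_+$. Average the functions $h\circ\delta_\lambda$ with respect to a smooth probability density supported in $(1-\varepsilon,1+\varepsilon)$. The result has the form $F(d)$, where $F$ is smooth, equals $\Gamma(a)-\Gamma(b)$ at $a':=a/(1+\varepsilon)$ and vanishes at $b':=b/(1-\varepsilon)$. By Minkowski's inequality, (F1) and H\"older's inequality,
$$(1+o(1))\|\nabla h\|_p^p\geq Q|B_1|\int_{a'}^{b'}|F'(r)|^pr^{Q-1}\,dr\geq Q|B_1|\frac{(\Gamma(a)-\Gamma(b))^p}{(\Gamma(a')-\Gamma(b'))^{p-1}}.$$
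As $\varepsilon\to0$, the right side tends to $Q|B_1|(\Gamma(a)-\Gamma(b))=\|\nabla h^*\|_p^p$. The claim follows by uniqueness.

Thus $\rho_{a,b}=d$ on $\Omega$, for all $a<b$. Since $|\nabla d|=1$ almost everywhere and $Q>2$, equation (\ref{eq-rho}) says that $\sum_iX_i^2(d^{2-Q})=0$ on $\G\setminus\{o\}$, in the sense of distributions. By H\"ormander's hypoellipticity theorem \cite{Ho}, $d$ is smooth there, so $|\nabla d|=1$ at every point other than $o$. On the other hand, $d\circ\delta_{-1}=d$, which gives $(\nabla d)\circ\delta_{-1}=-\nabla d$. The map $\delta_{-1}$ fixes $V_2$ pointwise, and $V_2\neq\{0\}$. Hence $\nabla d$ vanishes on $V_2\setminus\{o\}$, a contradiction.

It remains to prove that the bound is uniform. Suppose that $T_j$ are of Schwarz type, with defining sets $E_j(a)$, and that $c_p(T_j)\to1$. Let $u$ be a ground state. Then $u_j:=T_ju$ is a minimizing sequence for $\Lambda$, and after composing each $T_j$ with a left translation, (\ref{eq-tight}) holds. By Lemma \ref{lemma-lower}, for each $a$ there is $s>0$ with $|\{u>s\}|\geq a$, and then $E_j(a)\subseteq\{u_j>s\}$. Therefore
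$$\lim_{L\to\infty}\limsup_{j\to\infty}|E_j(a)\setminus B_L|=0.$$
For $0\leq f\in C_c^\infty(\G)$, the functions $T_jf$ are bounded in $L^\infty$ and in $W^{1,p}$, and they vanish off $E_j(|\{f>0\}|)$. By (F2), they form a precompact set in $L^p$. A diagonal argument and Lemma \ref{lemma-set} (iii) give a subsequence along which $T_jf$ converges in $L^p$ for every non-negative $f\in L^p$.

In particular, the sets $E_j(a)$ converge in measure to nested sets $E(a)$ of measure $a$. Let $T$ be the rearrangement of Schwarz type that they define. Then $T_jf\to Tf$ for simple functions, and hence for all non-negative $f\in L^p$. Lower semicontinuity gives $c_p(T)\leq1$, which we have shown to be impossible.
\end{proof}

\section{A characterization of isometries}\label{s-main}

\hspace*{1.5em}Throughout this section, $\G$ is of Heisenberg type. The following theorem answers Problem \ref{problem-2}.
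\begin{theorem}\label{thm-main}
Let $T$ be a rearrangement on a group $\G$ of Heisenberg type. Suppose that, for some $1<p\leq\infty$,
$$\|\nabla Tf\|_p\leq\|\nabla f\|_p\qquad\textnormal{for all }0\leq f\in C_c^\infty(\G).$$
Then there is an isometry $\psi$ of $\G$ such that $Tf=f\circ\psi^{-1}$ for all $f\in{\cal V}$.
\end{theorem}
The \textit{Kor\'anyi gauge} and the \textit{Kor\'anyi balls} are
$$N(z,t):=(|z|^4+16|t|^2)^{1/4},\qquad K(x,r):=\{y:N(x^{-1}y)<r\}.$$
One has $|\nabla N|=|z|/N\leq1$. We need two known results. By Capogna, Danielli and Garofalo \cite{CDG}, $\Gamma(N)$ is $p$-harmonic off $o$ for every $1<p<\infty$. That is,
\begin{equation}\label{eq-N}
\int N^{1-Q}\langle S(\nabla N),\nabla\varphi\rangle=0,
\end{equation}
for all $\varphi\in W^{1,p}$ with compact support in $\G\setminus\{o\}$. The second result is the formula for the distance (see \cite[Section 3]{El}): if $d((z,t))=r$, then there is $\alpha\in[0,\pi]$ such that
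\begin{equation}\label{eq-sphere}
|z|=r\,\frac{\sin\alpha}{\alpha},\qquad|t|=r^2\,\frac{\alpha-\sin\alpha\cos\alpha}{4\alpha^2},
\end{equation}
where the values at $\alpha=0$ are defined by continuity. In particular, $d((z,t))\geq|z|$, $d((z,0))=|z|$ and $d((0,t))^2=4\pi|t|$.
\begin{proposition}\label{prop-koranyi}
Let $1<p<\infty$ and $c_p(T)\leq1$, and let $\psi$ be as in Theorem \ref{thm-balls}. Then $\diamondsuit K(x,r)=K(\psi(x),r)$, for all $x\in\G$ and $r>0$.
\end{proposition}
\begin{proof}
Composing $T$ with left translations on both sides, we may assume that $x=\psi(x)=o$. Then Lemma \ref{lemma-potential} applies. By Lemma \ref{lemma-set} (ii), it is enough to approximate $K(o,r)$ in measure by sublevel sets of the functions $\rho_{a,b}$.

Fix $\beta>1$ with $N/\beta\leq d\leq\beta N$. We first show that $\rho=\rho_{a,b}$ satisfies
\begin{equation}\label{eq-compare}
N/\beta\leq\rho\leq\beta N\qquad\textnormal{on }\Omega.
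\end{equation}
The function $\varphi:=\big(\min\{\Gamma(\beta N),\Gamma(a)\}-\Gamma(\rho)\big)_+$ belongs to $W^{1,p}$, vanishes off $\Omega$ and equals $(\Gamma(\beta N)-\Gamma(\rho))_+$ on $\Omega$. By (\ref{eq-rho}) and (\ref{eq-N}),
$$\int_{\{\varphi>0\}}\big\langle S(\nabla\Gamma(\beta N))-S(\nabla\Gamma(\rho)),\,\nabla\Gamma(\beta N)-\nabla\Gamma(\rho)\big\rangle=0.$$
Since $S$ is strictly monotone, $\nabla\varphi=0$. So $\varphi=0$, which is the upper bound in (\ref{eq-compare}). The lower bound follows in the same way, using $\varphi:=\big(\Gamma(\rho)-\max\{\Gamma(N/\beta),\Gamma(b)\}\big)_+$.

Next, we show that $\rho/N$ is nearly constant over a long range of scales. As in \cite{D-S}, we use test functions that depend on the quotient of the two solutions. On $\Omega$, set
$$k:=\log\frac{\rho}{N},\qquad\xi:=\frac{N\nabla\rho}{\rho},\qquad\zeta:=\nabla N,\qquad D:=\langle S(\xi)-S(\zeta),\xi-\zeta\rangle,$$
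and let $\mu$ be the measure with density $N^{-Q}$. Then $|k|\leq\log\beta$, and
$$N\nabla k=\xi-\zeta,\qquad\rho^{1-Q}S(\nabla\rho)=e^{(p-Q)k}N^{1-Q}S(\xi).$$
For $|\zeta|\leq1$, $D$ is a continuous function of $(\xi,\zeta)$ which is positive for $\xi\neq\zeta$ and grows like $|\xi|^p$. Therefore
\begin{equation}\label{eq-D}
|\xi|^p\leq C(D+1),\qquad|\xi-\zeta|^p\leq\varepsilon+C_\varepsilon D\quad\textnormal{for every }\varepsilon>0.
\end{equation}
Given $M>1$, set $\chi:=\min\{1,(2-|\log N|/M)_+\}$ and choose $a,b$ so that $\Omega$ contains the support of $\chi$. This support has $\mu$-measure $CM$, and $N|\nabla\chi|\leq1/M$. Let $F(k):=\int_0^ke^{(Q-p)s}\,ds$. Take $\varphi=\chi^pF(k)$ in (\ref{eq-rho}) and $\varphi=\chi^pk$ in (\ref{eq-N}), and subtract. Using (\ref{eq-D}) and the bound on $k$, we get
$$\int\chi^pD\,d\mu\leq\frac CM\int\chi^{p-1}\big(|\xi|^{p-1}+1\big)\,d\mu\leq\frac{C'}M\int\chi^pD\,d\mu+C',$$
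with constants independent of $M,a,b$. So $\int_{\{|\log N|\leq M\}}D\,d\mu\leq2C'$ for large $M$.

Take $M=j^2$ and divide $[-M,M]$ into $j$ intervals of length $2j$. Over the set where $\log N$ lies in a suitable one of these intervals, the integral of $D\,d\mu$ is at most $2C'/j$. We move the midpoint of this interval to $0$ by a dilation, using (\ref{eq-scale}) and the dilation invariance of $\mu$. This produces functions $\rho_j=\rho_{a_j,b_j}$ whose annuli contain $\{|\log N|\leq j\}$ and whose corresponding quantities $k_j,D_j$ satisfy
$$|k_j|\leq\log\beta,\qquad\int_{\{|\log N|\leq j\}}D_j\,d\mu\to0.$$
By (\ref{eq-D}), $\nabla k_j\to0$ in $L^p_{loc}(\G\setminus\{o\})$. Since $\G\setminus\{o\}$ is connected, (F2) shows that a subsequence of $k_j$ converges there, locally in measure, to a constant $k_0$.

Fix $r>0$. For large $j$ we have $a_j<e^{k_0}r<b_j$, so the set $\{\rho_j<e^{k_0}r\}$ is fixed by $\diamondsuit$. By (\ref{eq-compare}), these sets lie in a fixed ball. Hence they converge in measure to $K(o,r)$ along the subsequence, as required.
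\end{proof}
The next lemma provides the inclusion between the two kinds of balls. Set $\tau(s):=\frac14\sqrt{1-s^4}$, so that the closure of $K(o,1)$ is $\{(z,t):|z|\leq1,\ |t|\leq\tau(|z|)\}$, and set
$$R:=\sqrt{4\pi\tau(1/10)}=\sqrt{\pi}\,(1-10^{-4})^{1/4}>7/4.$$
\begin{lemma}\label{lemma-dent}
Let $y=(z_0,t_0)$ with $|z_0|\leq1/10$. Then $K(o,1)\subseteq\overline{B}(y,R)$ if and only if $|z_0|=1/10$ and $t_0=0$.
\end{lemma}
\begin{proof}
Suppose that the inclusion holds. Write $t_0=|t_0|e$, where $e\in V_2$ is a unit vector. The point $(z_0,-\tau(|z_0|)e)$ lies in the closure of $K(o,1)$, and its squared distance from $y$ is $4\pi(\tau(|z_0|)+|t_0|)$. Thus $\tau(|z_0|)+|t_0|\leq\tau(1/10)$. Since $\tau$ is strictly decreasing, $|z_0|=1/10$ and $t_0=0$.

For the converse, we first check that
\begin{equation}\label{eq-dent}
\{(z,t):|z|\leq2R/\pi,\ \ 4\pi|t|\leq R(R+|z|)\}\subseteq\overline{B}(o,R).
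\end{equation}
Suppose that $|z|\leq2R/\pi$ and $r:=d((z,t))>R$. In (\ref{eq-sphere}) we then have $\sin\alpha/\alpha<2/\pi$, so $\alpha>\pi/2$. Hence
$$4\pi|t|\geq\frac{\pi r^2}{\alpha}=r^2\Big(1+\frac{\pi-\alpha}{\alpha}\Big)\geq r^2\Big(1+\frac{\sin\alpha}{\alpha}\Big)=r(r+|z|)>R(R+|z|),$$
which proves (\ref{eq-dent}).

Now let $y=(z_0,0)$ with $|z_0|=1/10$, and let $(z,t)\in K(o,1)$. Then $y^{-1}(z,t)=(z',t')$, where $z'=z-z_0$ and $t'=t-\frac12[z_0,z']$. We have $|z'|\leq11/10<2R/\pi$. Since $\tau$ is concave and $|\tau'(1/10)|<1/100$,
$$4\pi|t'|\leq4\pi\tau(|z|)+\frac{4\pi}{20}|z'|\leq R^2+4\pi\Big(\frac1{100}+\frac1{20}\Big)|z'|\leq R(R+|z'|).$$
By (\ref{eq-dent}), $(z,t)\in\overline{B}(y,R)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lemma-infty}, we may assume that $p<\infty$. Let $\psi$ be the map given by Theorem \ref{thm-balls}. Take $x\in\G$ and $z\in V_1\setminus\{0\}$, and set $y:=x(z,0)$ and $r:=10|z|$. After a dilation and a left translation, Lemma \ref{lemma-dent} gives $K(x,r)\subseteq\overline{B}(y,rR)$. By monotonicity, Theorem \ref{thm-balls} and Proposition \ref{prop-koranyi},
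$$K(\psi(x),r)\subseteq\overline{B}(\psi(y),rR).$$
This holds up to a null set, and therefore exactly, since the first set is open and the second is closed. Write $\psi(x)^{-1}\psi(y)=(z',t')$. As $\psi$ is $1$-Lipschitz, $|z'|\leq|z|=r/10$. The other implication of Lemma \ref{lemma-dent} now gives $|z'|=|z|$ and $t'=0$. We have shown that there are maps $F_x:V_1\to V_1$ with
\begin{equation}\label{eq-horizontal}
\psi(x(z,0))=\psi(x)(F_x(z),0),\qquad|F_x(z)|=|z|,\qquad x\in\G,\ z\in V_1.
\end{equation}

We claim that $F_x$ does not depend on $x$. Let $P:\G\to V_1$ be the projection, which is a $1$-Lipschitz homomorphism. By (\ref{eq-horizontal}), the map $s\mapsto P\psi(x(sz,0))$ from $\mathbb{R}$ to the Euclidean space $V_1$ multiplies all distances by $|z|$. It is therefore affine, and equals $P\psi(x)+sF_x(z)$. If $x'=x(z_1,t_1)$, then
$$d\big(x(sz,0),x'(sz,0)\big)=d\big((z_1,t_1+s[z_1,z])\big)=O(\sqrt{s}),\qquad s\to\infty.$$
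So the two affine maps corresponding to $x$ and $x'$ differ by $O(\sqrt s)$, which forces $F_x(z)=F_{x'}(z)$. Denote the common map by $F$.

Set $\Psi(x):=\psi(o)^{-1}\psi(x)$. By (\ref{eq-horizontal}), $\Psi(xg)=\Psi(x)\Psi(g)$ for all $g=(z,0)$. Such elements generate $\G$, so $\Psi$ is a continuous homomorphism, and thus linear in exponential coordinates. Its restriction $F$ to $V_1$ preserves the norm, so it is orthogonal. The image of $\Psi$ then contains $V_1$, so $\Psi$ is onto and hence an automorphism. It follows that $\Psi$ and $\psi$ are isometries. They preserve measure, since $\Psi$ is linear and maps $B_1$ onto itself.

Theorem \ref{thm-balls} now says that $\diamondsuit B=\psi(B)$ for every ball $B$. An open set $U$ of finite measure is a countable union of balls, so $\diamondsuit U\supseteq\psi(U)$, with equality because the measures agree. By outer regularity and Lemma \ref{lemma-set} (ii), $\diamondsuit A=\psi(A)$ for every set $A$ of finite measure. Lemma \ref{lemma-set} (i) gives $Tf=f\circ\psi^{-1}$.
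\end{proof}

Theorem \ref{thm-main} also excludes an inequality of Riesz type for the heat kernel of the sub-Laplacian $\Delta=\sum_iX_i^2$.
\begin{corollary}
Let $T$ be a rearrangement on a group of Heisenberg type. If
$$\int Tf\,e^{s\Delta}Tf\geq\int f\,e^{s\Delta}f$$
for all $s>0$ and $0\leq f\in C_c^\infty(\G)$, then $T$ is trivial.
\end{corollary}
\begin{proof}
For $g\in L^2$, the spectral theorem shows that $s^{-1}\big(\|g\|_2^2-\int g\,e^{s\Delta}g\big)$ tends to $\|\nabla g\|_2^2\in[0,\infty]$ as $s\to0$. Since $\|Tf\|_2=\|f\|_2$, we get $c_2(T)\leq1$.
\end{proof}

Unlike Theorem \ref{thm-schwarz}, Theorem \ref{thm-main} cannot hold in all non-abelian Carnot groups: on $\mathbb{H}^1\times\mathbb{R}$, one can apply Steiner symmetrization in the last variable. We do not know whether a Euclidean factor is the only source of examples.
\begin{problem}
Let $\G$ be a Carnot group that does not split off $\mathbb{R}$ as an orthogonal direct factor, and let $1<p\leq\infty$. Is every rearrangement with $c_p(T)\leq1$ trivial?
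\end{problem}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, Lectures on exponential decay of solutions of second-order elliptic equations, Mathematical Notes vol. 29, Princeton University Press, 1982.
\bibitem{Ba} A. Baernstein II, Symmetrization in analysis, Cambridge University Press, 2019.
\bibitem{BGGK1} G. Bianchi, R. J. Gardner, P. Gronchi and M. Kiderlen, Rearrangement and polarization, Adv. Math. vol. 374 (2020), 107380.
\bibitem{BGGK2} G. Bianchi, R. J. Gardner, P. Gronchi and M. Kiderlen, The P\'olya-Szeg\H{o} inequality for smoothing rearrangements, J. Funct. Anal. vol. 287 (2024), 110422.
\bibitem{B-S} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, Trans. Amer. Math. Soc. vol. 352 (2000), 1759-1796.
\bibitem{CDG} L. Capogna, D. Danielli and N. Garofalo, Capacitary estimates and the local behavior of solutions of nonlinear subelliptic equations, Amer. J. Math. vol. 118 (1996), 1153-1196.
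\bibitem{CLTW} L. Chen, G. Lu, H. Tang and B. Wang, Asymptotically sharp stability of Sobolev inequalities on the Heisenberg group with dimension-dependent constants, arXiv:2507.12725.
\bibitem{CKL1} W.-C. Chen, W.-T. Kao and C.-K. Lien, The sharp isoperimetric inequality in the first Heisenberg group, arXiv:2610.07632.
\bibitem{CKL2} W.-C. Chen, W.-T. Kao and C.-K. Lien, The isoperimetric inequality in higher-dimensional Heisenberg groups, arXiv:2610.03905.
\bibitem{D-S} J. I. D\'iaz and J. E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, C. R. Acad. Sci. Paris S\'er. I vol. 305 (1987), 521-524.
\bibitem{El} N. Eldredge, Precise estimates for the subelliptic heat kernel on H-type groups, J. Math. Pures Appl. vol. 92 (2009), 52-85.
\bibitem{F-L} R. L. Frank and E. H. Lieb, Sharp constants in several inequalities on the Heisenberg group, Ann. of Math. vol. 176 (2012), 349-381.
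\bibitem{G-N} N. Garofalo and D.-M. Nhieu, Isoperimetric and Sobolev inequalities for Carnot-Carath\'eodory spaces and the existence of minimal surfaces, Comm. Pure Appl. Math. vol. 49 (1996), 1081-1144.
\bibitem{H-K} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, Mem. Amer. Math. Soc. vol. 145 (2000), no. 688.
\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. vol. 119 (1967), 147-171.
\bibitem{Je} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, Duke Math. J. vol. 53 (1986), 503-523.
\bibitem{J-L} D. Jerison and J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. vol. 1 (1988), 1-13.
\bibitem{Ka} A. Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, Trans. Amer. Math. Soc. vol. 258 (1980), 147-153.
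\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire vol. 1 (1984), 109-145 and 223-283.
\bibitem{M-V} J. J. Manfredi and V. N. Vera de Serio, Rearrangements in Carnot groups, Acta Math. Sin. (Engl. Ser.) vol. 35 (2019), 1115-1127; arXiv:1805.10595.
\bibitem{Mo1} R. Monti, Some properties of Carnot-Carath\'eodory balls in the Heisenberg group, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. vol. 11 (2000), 155-167.
\bibitem{Mo2} R. Monti, Rearrangements in metric spaces and in the Heisenberg group, J. Geom. Anal. vol. 24 (2014), 1673-1715.
\bibitem{M-SC} R. Monti and F. Serra Cassano, Surface measures in Carnot-Carath\'eodory spaces, Calc. Var. Partial Differential Equations vol. 13 (2001), 339-376.
\bibitem{Pa} P. Pansu, M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, Ann. of Math. vol. 129 (1989), 1-60.
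\bibitem{Sa} C. Saroglou, On some problems concerning symmetrization operators, arXiv preprint, 2018.
\end{thebibliography}
\end{document}
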